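\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\newtheorem{propAlph}[thmAlph]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\adm}{\operatorname{Adm}}
\newcommand{\M}{\overline{M}}
\newcommand{\inv}[1]{\langle #1\rangle}

\title[Reconstruction of $\lambda_g$-integrals]{A Short Proof of Reconstruction for $\lambda_g$-Integrals on One-part Admissible Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Klompenhouwer and Rossi showed that WDVV relations and the string equation determine the integrals of $\lambda_g\psi^d$ over admissible covers with three special fibers, one of which is a single point. We prove their theorem by an induction that uses one family of WDVV relations and solves for one unknown at each step. The proof also shows that the integrals for disconnected covers factor, and gives a closed formula when two of the fibers are single points.
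\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a short proof of the reconstruction theorem of Cavalieri, Klompenhouwer and Rossi \cite{CKR} for Hodge integrals on spaces of admissible covers. We state the theorem and two by-products of the proof, and then compare the argument with earlier work.

\subsection{Summary of results}

Let $\mu$ and $\nu$ be partitions of $\delta\ge1$. The space $\adm_g(\delta,\mu,\nu)$ parameterizes admissible covers of genus $g$ of a rational curve, with labeled fibers of profiles $(\delta),\mu,\nu$ over three points $z_1,z_2,z_3$. The other branch points are simple. They are marked, but their fibers are not labeled. The space $\adm_g(\delta,\mu)$, with two special fibers, is defined in the same way. We write $\psi_2$ for the cotangent class of the target at $z_2$.

\begin{thmAlph}[{\bf Reconstruction} \cite{CKR}]\label{thm:A}
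Let $g\ge0$, and suppose that $d=g-\delta-1+\ell(\mu)+\ell(\nu)$ is nonnegative. The WDVV relations and the string equation compute
\begin{equation}\label{eq:inv}
\int_{\adm_g(\delta,\mu,\nu)}\lambda_g\psi_2^d
\end{equation}
in finitely many rational operations from the initial conditions
\begin{equation}\label{eq:init}
\int_{\adm_0(a,a)}1:=\frac1a,\qquad
\int_{\adm_0(a+a',(a,a'))}1=1,\qquad
\int_{\adm_1(a,a)}\lambda_1=\frac{a^2-1}{12}.
\end{equation}
They also compute the analogous integrals for disconnected covers in which every connected component is fully ramified over $z_1$.
\end{thmAlph}

The idea is to fix $d$ and $\mu$ and to let the genus vary with $\nu$. Up to terms with more connected components, WDVV expresses each invariant as a positive combination of those in which two parts of $\nu$ have been merged. So each invariant is a positive multiple of the one with $\nu=(\delta)$, plus known terms. The string equation evaluates the invariant with $\nu=(1^\delta)$, and this fixes the one unknown.

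The same argument removes the disconnected invariants from the recursion.

\begin{propAlph}\label{prop:B}
With the notation of Definition \ref{def:bracket}, disconnected invariants are products of connected ones:
\[
\inv{\tau_1,\dots,\tau_m}=\inv{\tau_1}\cdots\inv{\tau_m}.
\]
\end{propAlph}

For $\mu=(\delta)$ the recursion can be solved explicitly.

\begin{propAlph}\label{prop:C}
Let $\nu=(a_1,\dots,a_n)$ and $d=g-\delta+n\ge0$. Then
\[
\int_{\adm_g(\delta,\delta,\nu)}\lambda_g\psi_2^d
=\frac{(g+d)!}{d!}\left(\frac{\delta^3-\delta}{24}\right)^{d}
\frac{(\delta-1)!^2}{2^{\delta-n}\,\delta}
\sum_{\sigma\in S_n}\prod_{j=1}^{n-1}\frac1{s_j(\delta-s_j)},
\]
where $s_j=a_{\sigma(1)}+\dots+a_{\sigma(j)}$.
\end{propAlph}

\subsection{Context and motivation}

Bryan, Graber and Pandharipande used WDVV relations to evaluate Hodge integrals on admissible covers of degree three \cite[Appendix]{BGP}. In the local Gromov--Witten theory of curves, the three-point series are recovered from those with a simple branch point by associativity and a nonsingularity statement \cite[Appendix]{BP}. A parallel theory for admissible covers is built in \cite{Cav07}. These two theories have no descendant insertions, and their input is a series involving all genera.

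The closest work is the original proof of Theorem \ref{thm:A}, which is the only one we know. It has three stages. The first \cite[\S3.1]{CKR} treats $d=0$ and $\mu=(k+1,1,\dots,1)$, using the WDVV relations that involve a simple branch point. The second \cite[\S3.2]{CKR} reaches all $\mu$ through another family of WDVV relations, in which two special fibers collide. The third \cite[\S3.3]{CKR} lowers $d$ by expanding $\psi_2$ in boundary divisors. The stages are combined by means of a $\star$-product on generating series.

We show that the relations of the first stage and the string equation suffice for all $\mu$ and $d$, so that the other two stages and the generating series can be omitted. This possibility is suggested in \cite[\S1.2]{CKR} on the basis of computations, and the disconnected terms are named there as the obstacle to a proof.

Our two recursions are forms of those in \cite[\S\S2.3--2.4]{CKR}, and we prove them below. The use of $\delta^3>\sum a_i^3$, together with the common sign of the merging terms, comes from \cite[\S3.1]{CKR}. We add two things. First, we apply WDVV to one connected component at a time and induct downward on the number of components. The troublesome disconnected terms are then always known. Second, we always normalize at $\nu=(1^\delta)$, even when the corresponding genus is negative. In that case the vanishing of the invariant is the equation that closes the system.

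The $\star$-product formulas, the comparison with the KdV hierarchy and the polynomiality theorem of \cite{CKR} are further results, which we neither use nor reprove.

\subsection{Future work}

By Proposition \ref{prop:B}, relation \eqref{eq:W} below is a quadratic recursion among connected invariants. It would be interesting to deduce polynomiality from it, without passing through double ramification cycles.

\subsection{Organization of the paper}

Section \ref{sec:back} defines the invariants and derives the two recursions. Section \ref{sec:rec} proves Theorem \ref{thm:A}. Section \ref{sec:formulas}, which is not needed for that theorem, proves Propositions \ref{prop:B} and \ref{prop:C} and works out an example.

\section{Background}\label{sec:back}

\subsection{Admissible covers}

We work over $\mathbb C$, with rational Chow groups. Let $N$ be a finite set with at least three elements. A \emph{datum} $R$ on $N$ consists of a genus $g$, a degree, a ramification profile (possibly trivial) over each point of $N$, and a choice of the fibers whose points are labeled. Let $\adm(R)$ be the stack of connected admissible covers of stable $N$-pointed rational curves with this datum \cite{HM}. The branch morphism $br\colon\adm(R)\to\M_{0,N}$ is proper and flat, with finite fibers. Passing to the smooth normalization of \cite{ACV} does not change any of our integrals.

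\subsection{Tautological classes}

We compute on $\M_{0,N}$ with the classes
\[
\Omega(R)=br_*\lambda_g\in A^g(\M_{0,N}).
\]
They have three standard properties.

\begin{description}
\item[(P1) Forgetting] Labeling a fiber of profile $\eta$ multiplies $\Omega(R)$ by $|\operatorname{Aut}\eta|$. If $|N|\ge4$ and the fiber over $z\in N$ is unramified and unlabeled, then $\Omega(R)$ is the pullback of the corresponding class on $\M_{0,N\smallsetminus z}$. Indeed, forgetting $z$ preserves the Hodge bundle and maps $\adm(R)$ birationally onto the base change of the smaller space of covers.

\item[(P2) Disjoint unions] Covers with $m$ numbered connected components, with data $R_1,\dots,R_m$ on $N$, form the fiber product of the $\adm(R_i)$ over $\M_{0,N}$. The Hodge bundle is a direct sum, so by flatness its top Chern class pushes forward to $\Omega(R_1)\cdots\Omega(R_m)$.

\item[(P3) Splitting] Let $D=\M_{0,N'\cup\bullet}\times\M_{0,N''\cup\bullet}$ be a boundary divisor such that $N'$ and $N''$ each contain a point with labeled fiber. A cover of the generic curve of $D$ has a dual graph $\Gamma$. Each edge $e$ has a ramification order $a_e$. Each vertex $v$ has a datum $R_v$ on $N'\cup\bullet$ or $N''\cup\bullet$, whose fiber over $\bullet$ is labeled by the edges at $v$. Then
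\[
\Omega(R)|_D=\sum_{\Gamma\text{ a tree}}\ \prod_e a_e\prod_v\Omega(R_v).
\]
This is the degeneration formula (\cite{Li}, \cite[\S1.1]{Cav07}), combined with the facts that $\lambda_g$ vanishes off compact type and is multiplicative on compact type \cite{FP,Pan}. The trees have no automorphisms, since every vertex carries a labeled point.
\end{description}

The first condition in \eqref{eq:init} says that $\Omega=1/a$ for the \emph{trivial cover} $x\mapsto x^a$, with any number of additional unramified, unlabeled fibers.

\subsection{Invariants}

A \emph{type} is a triple $\tau=(d;\mu,\nu)$, where $d\ge0$ and $\mu,\nu$ are partitions, with labeled parts, of the same integer $\delta\ge1$. We call $\delta$ its degree and set
\[
g=d+\delta+1-\ell(\mu)-\ell(\nu),\qquad r=g+d.
\]
The genus $g$ is allowed to be negative. When $g\ge0$, the Riemann--Hurwitz formula shows that a cover in $\adm_g(\delta,\mu,\nu)$ has $r$ simple branch points apart from $z_1,z_2,z_3$.

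\begin{definition}\label{def:bracket}
Let $\tau_i=(d_i;\mu_i,\nu_i)$ be types, for $1\le i\le m$. If some $g_i$ is negative, put $\inv{\tau_1,\dots,\tau_m}=0$. Otherwise let $N=\{z_1,z_2,z_3\}\sqcup N_1\sqcup\dots\sqcup N_m$ with $|N_i|=r_i$. Regard $\tau_i$ as the datum on $N$ of genus $g_i$ with labeled profiles $(\delta_i),\mu_i,\nu_i$ over $z_1,z_2,z_3$, simple branching over $N_i$, and no other branching or labels. Put
\begin{equation}\label{eq:bracket}
\inv{\tau_1,\dots,\tau_m}=\frac1{r_1!\cdots r_m!}\int_{\M_{0,N}}\psi_2^{d_1+\dots+d_m}\,\Omega(\tau_1)\cdots\Omega(\tau_m).
\end{equation}
\end{definition}

The bracket is symmetric in the $\tau_i$, and \eqref{eq:inv} equals $r!\,\inv{\tau}$. By (P2), the brackets with $m\ge2$ are the disconnected integrals of Theorem \ref{thm:A}, up to the displayed factorials. Nothing is lost by requiring $d_i=r_i-g_i\ge0$. By (P1), the class $\Omega(\tau_i)$ is pulled back from $\M_{0,3+r_i}$, so it would vanish if $g_i>r_i$.

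\subsection{The string equation}

\begin{lem}[String]\label{lem:string}
Suppose that $\nu_i=(1^{\delta_i})$ for all $i$.
\begin{enumerate}
\item If all $d_i=0$, then $\inv{\tau_1,\dots,\tau_m}$ equals $\prod_i(\delta_i-1)!$ when every $\mu_i$ is $(\delta_i)$, and vanishes otherwise.
\item If $d_1\ge1$, then the bracket vanishes when $g_1<0$ or $\delta_1=1$. Otherwise
\[
\inv{\tau_1,\dots,\tau_m}=\frac{\delta_1(\delta_1-1)}{r_1}\,
\bigl\langle(d_1-1;\mu_1,(2,1^{\delta_1-2})),\tau_2,\dots,\tau_m\bigr\rangle.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $g_i=1-\ell(\mu_i)$, so the bracket vanishes unless every $\mu_i$ is $(\delta_i)$. In that case $\M_{0,N}$ is a point, and $\Omega(\tau_i)=\delta_i!/\delta_i$ by (P1) and \eqref{eq:init}.

In (2), if $\delta_1=1$ then $g_1=d_1>0$ and there are no covers. The two brackets in the formula have the same genera, so we may assume that these are nonnegative. Then $r_1\ge1$. Let $\pi\colon\M_{0,N}\to\M_{0,N\smallsetminus z_3}$ forget $z_3$. By (P1), $\Omega(\tau_i)=\delta_i!\,\pi^*\Omega_i$, where $\Omega_i$ is the class of the datum with $z_3$ removed. The string equation $\pi_*\psi_2^d=\psi_2^{d-1}$, for $d=\sum d_i$, turns the integral in \eqref{eq:bracket} into
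\[
\prod_i\delta_i!\int_{\M_{0,N\smallsetminus z_3}}\psi_2^{d-1}\,\Omega_1\cdots\Omega_m.
\]
Rename a point of $N_1$ as $z_3$ and label its fiber. This multiplies $\Omega_1$ by $(\delta_1-2)!$ and each other $\Omega_i$ by $\delta_i!$, and it leaves $r_1-1$ points in $N_1$. The formula follows.
\end{proof}

\subsection{WDVV relations}

For a partition $\nu=(a_1,\dots,a_n)$ of $\delta$, put
\[
c(\nu)=\frac{\delta^3-a_1^3-\dots-a_n^3}{12},
\]
and let $\nu^{ij}$ be obtained from $\nu$ by replacing $a_i$ and $a_j$ with their sum. A \emph{cut} of $\tau=(d;\mu,\nu)$ is an unordered pair of types $\tau'=(d';\mu',\nu')$ and $\tau''=(d'';\mu'',\nu'')$ with $d'+d''=d$, obtained by dividing the labeled parts of $\mu$, and those of $\nu$, into two groups. Their degrees and genera satisfy $\delta'+\delta''=\delta$ and $g'+g''=g+1$.

\begin{lem}[WDVV]\label{lem:wdvv}
For every type $\tau=(d;\mu,\nu)$ and every list of types $S$, possibly empty,
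\begin{equation}\label{eq:W}
c(\nu)\,\inv{\tau,S}
=\sum_{i<j}(a_i+a_j)\,\inv{(d;\mu,\nu^{ij}),S}
-\sum_{\text{cuts of }\tau}\delta'\delta''\,\inv{\tau',\tau'',S}.
\end{equation}
\end{lem}

\begin{proof}
Every term vanishes if $g\le-2$ or if a member of $S$ has negative genus, so we exclude these cases. The type $\hat\tau=(d+1;\mu,\nu)$ then has genus $g+1\ge0$ and $r+2\ge1$ simple branch points. Choose one of them and call it $b$. On the space $\M_{0,N}$ attached to the list $(\hat\tau,S)$, consider the class
\[
\alpha=\psi_2^{d}\,\Omega(\hat\tau)\prod_{\tau_k\in S}\psi_2^{d_k}\,\Omega(\tau_k),
\]
which has dimension one. Pulling back two boundary points of $\M_{0,4}$ gives the WDVV relation
\begin{equation}\label{eq:div}
\sum_{D\in(z_1b\,|\,z_2z_3)}\int_D\alpha=\sum_{D\in(z_3b\,|\,z_1z_2)}\int_D\alpha,
\end{equation}
where each sum runs over the boundary divisors separating the two indicated pairs.

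We evaluate each term by (P3). Call the component of the target containing $b$ the \emph{tail}, and the other the \emph{body}. The tail carries the node, one of $z_1$ and $z_3$, and $s\ge1$ simple branch points, so its moduli space has dimension $s-1$. On the body, which carries $\psi_2$, the node takes the place of the missing point $z_1$ or $z_3$.

Let $v$ run over the vertices above the tail, for all the covers in the list. If $v$ has genus $g_v$ and has $k_v\ge2$ points in total over the node and the special point, then by Riemann--Hurwitz it accounts for $2g_v+k_v-2$ of the $s$ simple branch points. The integral of $\prod_v\Omega(R_v)$ over the moduli space of the tail vanishes unless $\sum_v g_v=s-1$, that is, unless
\[
\sum_v(g_v+k_v-2)=1.
\]
The summands are nonnegative. Hence one \emph{active} vertex has $(g_v,k_v)=(1,2)$ or $(0,3)$, and all the others are trivial covers. The active vertex is branched over $b$, so it belongs to $\hat\tau$, and its integral is given by \eqref{eq:init}. The factor $1/a$ of each trivial cover cancels the factor $a$ of its edge. In particular, the members of $S$ pass unchanged to the body.

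The tree of $\hat\tau$ has a single vertex over the component containing $z_1$. Every other vertex is joined to it by exactly one edge. This leaves the four possibilities below. The last column is the integral of the active vertex times the ramification orders of its edges.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
\text{tail has}&\text{active vertex}&\text{over the body}&\text{weight}\\ \hline
z_1&\text{genus $1$, of degree $\delta$}&\tau,S&(\delta^3-\delta)/12\\
z_1&\text{genus $0$, with edges $\delta',\delta''$}&\tau',\tau'',S&\delta'\delta''\\
z_3&\text{genus $1$, carrying $a_i$}&\tau,S&(a_i^3-a_i)/12\\
z_3&\text{genus $0$, carrying $a_i,a_j$}&(d;\mu,\nu^{ij}),S&a_i+a_j
\end{array}
\]
In the second row the two vertices over the body share the genus $g+1$ and $r+1$ simple branch points, so $d'+d''=d$. As noted after Definition \ref{def:bracket}, only $d',d''\ge0$ contribute, so this row runs over the cuts of $\tau$. An entry that would need a vertex of negative genus does not occur, and its bracket is zero by definition. This applies in particular to the first and third rows when $g=-1$.

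It remains to distribute the $r+1$ simple branch points of $\hat\tau$ other than $b$. There are $r+1$ ways to do so in the first and third rows, $(r+1)!/(r'!\,r''!)$ ways in the second, and one way in the fourth. In view of the factorials in \eqref{eq:bracket}, each entry therefore contributes its weight times its bracket times the common factor $(r+1)!\prod_{\tau_k\in S}r_k!$. By \eqref{eq:div}, the first two rows have the same total as the last two. Since $\sum a_i=\delta$, this is \eqref{eq:W}.
\end{proof}

\section{Reconstruction}\label{sec:rec}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We compute every bracket $\inv{\tau_1,\dots,\tau_m}$ from Lemmas \ref{lem:string} and \ref{lem:wdvv}, by lexicographic induction on the pair of nonnegative integers
\[
\Bigl(\sum_k d_k,\ \sum_k(\delta_k-1)\Bigr).
\]
Lemma \ref{lem:string}(2) lowers the first entry. A cut preserves the first entry and lowers the second by one.

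Fix all the $d_k$ and $\mu_k$, and assume that the brackets with a smaller pair are known. Write $F(\vec\nu)$ for the bracket as a function of $\vec\nu=(\nu_1,\dots,\nu_m)$, and put $u=F((\delta_1),\dots,(\delta_m))$. We claim that one can compute rational numbers $A(\vec\nu)$ and $B(\vec\nu)$ such that
\begin{equation}\label{eq:affine}
F(\vec\nu)=A(\vec\nu)\,u+B(\vec\nu),\qquad A(\vec\nu)>0.
\end{equation}
If every $\nu_k$ has one part, take $A=1$ and $B=0$. Otherwise choose $k$ with $\ell(\nu_k)\ge2$ and apply \eqref{eq:W} to $\tau_k$. On the left, $c(\nu_k)>0$. On the right, the sum over cuts is known. The other sum is nonempty, has positive coefficients, and involves values of $F$ at profiles with one part fewer. So \eqref{eq:affine} follows by induction on $\sum_k\ell(\nu_k)$.

Now take $\vec\nu=\vec1=((1^{\delta_1}),\dots,(1^{\delta_m}))$. By symmetry of the bracket, Lemma \ref{lem:string} either evaluates $F(\vec1)$ or expresses it through a bracket that is already known. Since $A(\vec1)>0$, we obtain
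\[
u=\frac{F(\vec1)-B(\vec1)}{A(\vec1)},
\]
and \eqref{eq:affine} gives every $F(\vec\nu)$. The total degree never changes and $\sum d_k$ never increases, so only finitely many brackets enter the computation.
\end{proof}

\section{Some explicit formulas}\label{sec:formulas}

\subsection{Disconnected invariants}

The proof above shows that the two recursions have only one solution. Products of connected invariants provide another description of that solution.

\begin{proof}[Proof of Proposition \ref{prop:B}]
We induct on the total degree $\Delta$. Let $L$ be the set of lists of total degree $\Delta$ with at least two members. If $(\tau,S)\in L$, then $\tau$ has degree less than $\Delta$. By induction, $\inv{\tau',\tau''}=\inv{\tau'}\inv{\tau''}$ for every cut of $\tau$. Take \eqref{eq:W} for $\tau$ alone and multiply it by $\prod_{\tau_k\in S}\inv{\tau_k}$. This shows that the function $(\tau_1,\dots,\tau_m)\mapsto\prod_k\inv{\tau_k}$ satisfies \eqref{eq:W} on $L$. It also satisfies Lemma \ref{lem:string}, by the case $m=1$ of that lemma.

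Started at a list in $L$, the algorithm of Section \ref{sec:rec} uses only these equations and never leaves $L$. Hence the product and the bracket agree on $L$.
\end{proof}

It is remarked in \cite[\S2.3]{CKR} that disconnected descendant invariants are not products of the associated connected ones. In Proposition \ref{prop:B} each factor carries the power $\psi_2^{d_i}$ dictated by its own dimension. The example below checks this factorization against the formulas of \cite{CKR}.

\begin{ex}
We write partitions as strings of digits and drop the parentheses around a single type. In degree one, $\inv{d;1,1}$ is $1$ for $d=0$ and $0$ otherwise. In degree two, the recursions give
\[
\inv{0;2,11}=1,\qquad \inv{0;2,2}=\inv{1;2,11}=\tfrac14,\qquad\inv{1;2,2}=\tfrac1{16},
\]
\[
\inv{0;11,2}=1,\qquad\inv{1;11,2}=\tfrac12,\qquad\inv{2;11,2}=\tfrac1{12}.
\]
For $F_d(\nu)=\inv{d;21,\nu}$, the relations \eqref{eq:W} read
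\[
2F_d(111)=6F_d(21)-6\inv{d;2,11},\qquad
\tfrac32F_d(21)=3F_d(3)-2\inv{d;2,2}.
\]
The invariant $F_0(111)$ has genus $-1$ and vanishes, which forces $F_0(21)=1$ and $F_0(3)=\frac23$. The string equation gives $F_1(111)=6F_0(21)=6$, so $F_1(21)=\frac94$ and $F_1(3)=\frac76$. For instance,
\[
\int_{\adm_2(3,(2,1),3)}\lambda_2\psi_2=3!\cdot\frac76=7.
\]
Set $\hbar=\varepsilon=v=1$ in the series of \cite[Appendix B.4]{CKR}. The coefficients of $p_1p_2q_3$ and $p_3q_3$ in $\mathcal T^\bullet_{(1),1}$ are then $\frac94$ and $\frac76$, as expected. The disconnected monomial $p_2^2q_2^2$ has coefficient $\frac5{192}$ in $\mathcal T^\bullet_{(1),2}$. Proposition \ref{prop:B} gives the same value,
\[
\tfrac12\bigl(\inv{1;2,2}\inv{1;11,2}+\inv{0;2,2}\inv{2;11,2}\bigr)=\tfrac5{192},
\]
where the factor $\frac12$ removes the labels of the two unramified points over $z_2$.
\end{ex}

\subsection{Two points of full ramification}

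\begin{proof}[Proof of Proposition \ref{prop:C}]
The case $\delta=1$ is immediate, so let $\delta\ge2$ and put $F_d(\nu)=\inv{d;(\delta),\nu}$. There are no cuts. Hence $F_d(\nu)=A(\nu)F_d((\delta))$, where $A$ is determined by $A((\delta))=1$ and
\begin{equation}\label{eq:Arec}
c(\nu)A(\nu)=\sum_{i<k}(a_i+a_k)A(\nu^{ik}).
\end{equation}
We claim that the solution is
\[
A(\nu)=2^{n-1}\sum_{\sigma\in S_n}\prod_{j=1}^{n-1}\frac1{s_j(\delta-s_j)}.
\]
Merging positions $j$ and $j+1$ in an ordering of $\nu$ deletes the $j$-th factor of the product. Every ordering of every $\nu^{ik}$ arises twice in this way. So for the proposed $A$, and with $s_0=0$, the right side of \eqref{eq:Arec} is
\[
2^{n-3}\sum_{\sigma\in S_n}\frac{\sum_{j=1}^{n-1}(s_{j+1}-s_{j-1})\,s_j(\delta-s_j)}{\prod_{j=1}^{n-1}s_j(\delta-s_j)}.
\]
The numerator is twice the area of the polygon inscribed in the parabola $y=x(\delta-x)$ with vertices over $s_0,\dots,s_n$. A chord of horizontal length $a$ cuts off the area $a^3/6$. The numerator is therefore $(\delta^3-\sum a_i^3)/3=4c(\nu)$, which proves the claim.

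By Lemma \ref{lem:string}, $F_0(1^\delta)=(\delta-1)!$. For $d\ge1$, the same lemma and \eqref{eq:W} give
\[
2d\,F_d(1^\delta)=\delta(\delta-1)F_{d-1}(2,1^{\delta-2})=\frac{\delta^3-\delta}{12}\,F_{d-1}(1^\delta).
\]
Thus $F_d(1^\delta)=\frac{(\delta-1)!}{d!}\bigl(\frac{\delta^3-\delta}{24}\bigr)^d$. The required integral is $(g+d)!\,F_d(1^\delta)A(\nu)/A(1^\delta)$, and $A(1^\delta)=2^{\delta-1}\delta!/(\delta-1)!^2$.
\end{proof}

For $\nu=(1^\delta)$, the string equation identifies this formula with the $\lambda_g\psi^{g-1}$ case of \cite[Theorem 1]{Cav08}. The weights $\prod_j 1/(s_j(\delta-s_j))$ are familiar from the formula of Benoit and Saint-Aubin for Virasoro singular vectors \cite{BSA}.

\end{document}
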